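# Rigidity and a Torelli theorem for moduli spaces of logarithmic connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fassarella and Loray described an explicit symplectic chart on the moduli space of rank two logarithmic connections over an elliptic curve. We show that such charts cover the whole moduli space, for any number of poles. For at least two poles and non-integral exponents, we show that the charts are intrinsic to the abstract variety, and we determine all algebraic isomorphisms between these moduli spaces. In every rank and positive genus, with a few listed exceptions, we prove that the moduli space determines the punctured curve. This answers a question of Fassarella, Loray and Muniz.

## 1. Results

### Setting

Let $C$ be a smooth projective complex curve of genus $g\ge1$, and let $D=t_1+\dots+t_n$ be a reduced divisor, $n\ge1$. Fix a rank $r\ge2$ and a rank one logarithmic connection $(\Lambda,\nabla_\Lambda)$ with poles in $D$. For each $i$, fix numbers $\nu_{i,1},\dots,\nu_{i,r}$ with sum $\operatorname{Res}_{t_i}\nabla_\Lambda$. We always assume:

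* **(G1)** For each $i$, the $\nu_{i,j}$ are distinct.
* **(G2)** If $J_1,\dots,J_n$ are nonempty proper subsets of $\{1,\dots,r\}$ of equal size, then $\sum_i\sum_{j\in J_i}\nu_{i,j}\notin\mathbb Z$.

Let $M$ be the moduli space of rank $r$ logarithmic connections $(E,\nabla)$ with this determinant and these residue eigenvalues. All of them are irreducible, by (G2). By [In], $M$ is smooth, quasi-projective and symplectic, of dimension $2N$, where
$$N=N(r)=(r^2-1)(g-1)+nr(r-1)/2 .$$
Primes refer to a second set of data.

For $r=2$, write $\nu_i^\pm$ for the eigenvalues and $\ell_i^\pm$ for the eigenlines. The *exponents* are $\nu_i=\nu_i^+-\nu_i^-$. The elementary transformation along $\ell_i^\mp$ replaces $E$ by $\ker(E\to E_{t_i}/\ell_i^\mp)$ and $\nu_i$ by $\nu_i\pm1$. It is an isomorphism of moduli spaces if the new exponent is nonzero.

An isomorphism is *modular* if it is composed of elementary transformations, twists by rank one logarithmic connections, and pull-backs by isomorphisms of punctured curves. Modular isomorphisms are symplectic, since the form comes from the projective monodromy (see [FLM, §5]).

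### Previous results

Let $g=1$, $r=2$ and $\deg\Lambda$ be odd. Let $U\subset M$ be the open set where $E$ is stable, and put $S=(\mathbb P^1\times\mathbb P^1)\setminus\text{diagonal}$. The main theorem of Fassarella–Loray [FL] ($n=2$), extended to all $n$ by Fassarella–Loray–Muniz [FLM], says that the eigenlines $(z_i,\zeta_i)$ give an isomorphism $U\simeq S^n$. In the normalisation of [FL], the symplectic form is
$$\omega=-\frac12\sum_i\nu_i\,\frac{dz_i\wedge d\zeta_i}{(z_i-\zeta_i)^2}.\tag{1}$$

Both papers deduce that an isomorphism $U\to U'$ which is *symplectic and preserves the fibration over parabolic bundles* preserves the exponents. For $\nu_i\neq\pm1$, [FLM] covers $M$ by copies of $S^n$ when $n$ is even. When $n$ is odd, their charts miss four subvarieties of dimension $n$. They ask whether $M$ determines $(C,D)$.

Isomorphisms between moduli spaces of connections were classified for $\mathbb P^1$ with four poles in [AL]. For *scalar* residues in higher genus, the moduli space determines $C$ but does not depend on the position of the poles [BM, Si]. Torelli theorems recovering $(C,D)$ are known for parabolic bundles and parabolic Higgs bundles [FV, FJ, BGL, AG, AKL].

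### New results

**Theorem A.** *Let $g=1$, $r=2$, $n\ge1$. Then all of $M$ is covered by at most $5^n$ Zariski open sets isomorphic to $S^n$. On each of them the symplectic form is (1), with the $\nu_i$ shifted by integers.*

**Theorem B.** *Let $g=g'=1$, $r=r'=2$ and $n,n'\ge2$. Suppose that no $\nu_i$ or $\nu'_i$ is an integer. Then every isomorphism of algebraic varieties $M\to M'$ is modular.*

*In particular, it is symplectic, and $\operatorname{Aut}(M)$ is finite. Moreover, $M\simeq M'$ if and only if there are an isomorphism $\sigma:(C,D)\to(C',D')$ and $m\in\mathbb Z^n$ with*
$$\nu'_{\sigma(i)}=\pm(\nu_i+m_i)\ \text{ for each } i,\qquad \sum_i m_i\equiv\deg\Lambda-\deg\Lambda'\pmod 2 .$$

**Theorem C.** *Let the ranks $r,r'\geq 2$ and the genera $g,g'\ge1$ be arbitrary. On both sides exclude $(g,n)=(1,1)$, and in rank two exclude also $(g,n)=(1,2),(1,3),(2,1)$. If $M\simeq M'$ as algebraic varieties, then $(C,D)\simeq(C',D')$ and $r=r'$.*

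Theorem B covers the rank two cases $(1,2)$ and $(1,3)$ for non-integral exponents. The remaining excluded cases are not treated. Theorems B and C are algebraic statements: by the Riemann–Hilbert correspondence, the complex manifold $M$ does not change when $(C,D)$ is deformed.

**Method.** Modulo $p$, the regular functions on $M$ recover the $p$-curvature map and its discriminant. This gives Theorem C. For Theorem B we show next that isomorphisms preserve a divisor at infinity, and then we recognise the charts in the effective cone.

Reduction modulo $p$ is used to study automorphisms of Weyl algebras in [BK]. Discriminants are a standard tool in Torelli theorems based on the Hitchin map; see [AG]. Section 3 follows the spectral theory of [LP, BB, Gr]; see [Sh] for logarithmic versions. The proof of Theorem A is in the spirit of [EV].

## 2. The charts

In this section $g=1$ and $r=2$. Write $\operatorname{ad}E$ for the traceless endomorphisms of $E$.

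Suppose $\deg\Lambda$ is odd. There is a unique stable bundle $F$ with determinant $\Lambda$, and $\operatorname{ad}F$ is the orthogonal sum of the three nontrivial $2$-torsion line bundles [At]. So $\operatorname{ad}F$ has no cohomology. It follows that $F$ has a unique logarithmic connection $\nabla^0$ with trace $\nabla_\Lambda$ and scalar residues. It also follows that each $A=(A_i)\in\bigoplus_i\mathfrak{sl}(F_{t_i})$ is the tuple of residues of a unique $\varphi(A)\in H^0(\operatorname{ad}F\otimes K(D))$. Thus $A\mapsto\nabla^0+\varphi(A)$ identifies
$$U=\{A:\det A_i=-\nu_i^2/4\ \text{ for all } i\}\simeq S^n .\tag{2}$$
This is the chart of [FL, FLM].

For any $\Lambda$ and $m\in\mathbb Z^n$, let $E_m$ be the result of the elementary transformations taking the exponents to $\nu_i+m_i$, provided no exponent vanishes on the way. It is well defined up to a fixed twist. Call $m$ *odd* if $\deg E_m$ is odd. For odd $m$, the open set $U_m=\{E_m\text{ is stable}\}\subset M$ is a copy of $S^n$, with form (1) for the exponents $\nu_i+m_i$.

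### Proof of Theorem A

After elementary transformations we may assume $|\nu_i|\ge3$ whenever $\nu_i\in\mathbb Z$. We show that each point lies in some $U_m$ with all $|m_i|\le2$.

The *index* of a line subbundle $L\subset E$ is $2\deg L-\deg E$. A transformation along $\ell\subset E_{t_i}$ raises it by one if $L_{t_i}=\ell$, and lowers it by one otherwise. If all indices are negative, then $E$ is stable, hence of odd degree.

Otherwise let $L$ have index $e\ge0$. The second fundamental form $L\to(E/L)\otimes K(D)$ is nonzero, so $e\le n$. Transform at $e$ distinct poles along eigenlines different from $L$. Now $L$ has index $0$, so $E$ is semistable of even degree. It remains to reach a stable bundle using each pole at most once more.

No splitting $E=L_1\oplus L_2$ can give the two eigenlines at every pole. Indeed, the diagonal entry of $\nabla$ would be a connection on $L_1$ contradicting (G2). There are three cases.

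1. The bundle $E$ has only one subbundle of index $0$. Transform along an eigenline outside it.
2. $E=L_1\oplus L_2$ with $L_1\not\simeq L_2$. These are the only subbundles of index $0$. Some eigenline lies outside both; transform along it.
3. $E=L\oplus L$. The pairs of eigenlines are two-element subsets of $\mathbb P^1$, and they are not all equal. The traceless residues sum to zero, so $n\ge3$. Choose three poles, two of which carry different pairs. We can choose three distinct eigenlines, one at each of these poles. Transform along them. A constant subbundle has index $0$ and contains at most one of the three lines. Any other subbundle has index at most $-4$, since a nonconstant map $C\to\mathbb P^1$ has degree at least $2$.

In each case all indices become negative. ∎

### Two lemmas

**Lemma 2.1.** *Let $n\ge2$. The locus where $E$ is not semistable has codimension at least two if $\deg\Lambda$ is even. If $\deg\Lambda$ is odd, it is an irreducible divisor $\Theta=M\setminus U$.*

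*At a general point of $\Theta$ we have $E=L_1\oplus L_2$, where $\deg L_1=\deg L_2+1$, the bundle $L_2$ is general, and $L_1$ is not an eigenline at any pole. The upper left entries $a_i$ of the traceless residues can be taken to be a general point of the hyperplane $\sum a_i=-1/2$.*

*Proof.* An unstable bundle splits as $L_1\oplus L_2$ with $e=\deg L_1-\deg L_2\ge1$. A connection is given by a connection $\nabla_1$ on $L_1$ and off-diagonal entries $b\in H^0(L_1L_2^{-1}(D))$ and $0\ne c\in H^0(L_2L_1^{-1}(D))$. The residue theorem gives $\sum a_i=-e/2$. The eigenvalue conditions are $a_i^2+b_ic_i=\nu_i^2/4$.

Suppose exactly $s$ of the $c_i$ vanish; then $s\le n-e$. The pair $(L_1,c)$ depends on $n-e-s+1$ parameters. The connection $\nabla_1$ depends on $n-s$ parameters. Since $b\mapsto(b_i)$ is surjective, $b$ depends on $e+s$ parameters. The group $\operatorname{Aut}(E)/\mathbb C^*$ has dimension $e+1$ and acts freely. So the stratum has dimension $2n-e-s$.

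For $e=1$, $s=0$, the stratum is nonempty and irreducible, and the $a_i$ are constrained only by their sum. Finally, $M\setminus U$ has pure codimension one, because $U$ is affine. ∎

Let $\mathcal N\subset\mathfrak{sl}_2$ be the nilpotent cone. Trivialise $K$, and define
$$\mathrm{Hit}:\mathcal N^n\to H^0(\mathcal O(D)),\qquad A\mapsto-\det\varphi(A)=\tfrac12\operatorname{tr}\varphi(A)^2 .$$

**Lemma 2.2.** *Fix general nilpotents $N_1,\dots,N_n$. The restriction of $\mathrm{Hit}$ to $\bigoplus\mathbb CN_i$ is dominant. For $n=2$ it vanishes only at the origin.*

*Proof.* Let $\varphi_i$ be the field whose only residue is $N_i$, at $t_i$. Use orthonormal coordinates $(\alpha_1,\alpha_2,\alpha_3)$ for $N_i$, adapted to the splitting of $\operatorname{ad}F$. Then $\sum\alpha_j^2=0$, and in Weierstrass notation
$$\operatorname{tr}\varphi_i^2=\sum_j\alpha_j^2\,(\wp(z-t_i)-e_j)=-\sum_je_j\alpha_j^2 .$$
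This is a nonzero constant, so $\varphi_i$ vanishes nowhere. Since nilpotents span $\mathfrak{sl}_2$, the function $\operatorname{tr}(\varphi_1\varphi_i)$ has a pole at $t_i$ for $i\ne1$. Its only other pole is $t_1$. So the $n$ functions $\operatorname{tr}(\varphi_1\varphi_i)$ are independent, and the differential at $(N_1,0,\dots,0)$ is bijective.

If $n=2$ and $\operatorname{tr}(c_1\varphi_1+c_2\varphi_2)^2=0$, the polar part gives $c_1c_2=0$, and then $c_1=c_2=0$. ∎

Filter $\mathcal O(U)$ by degree in the coordinates (2). The graded ring is the domain $\mathcal O(\mathcal N^n)$. Hence $v=-\deg$ extends to a valuation of $\mathbb C(U)$, the *valuation at infinity*.

## 3. Reduction modulo $p$

Now $r$ and $g\ge1$ are arbitrary, and $(g,n)\ne(1,1)$.

Without the determinant condition, the moduli space is irreducible [In]. It is the quotient of $M\times\{\text{rank one holomorphic connections}\}$ by the group $\operatorname{Pic}(C)[r]$ of twists. So this group permutes the components of $M$ transitively.

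Moduli schemes of stable logarithmic connections exist over finitely generated rings, and their formation commutes with base change [La, Theorem 1.1]. Spread out all the data, including a given isomorphism $\Phi:M\to M'$, over a finitely generated ring $R_0\subset\mathbb C$. After enlarging $R_0$, the following hold in every geometric fibre: smoothness, (G1), the transitivity above and, where relevant, (2) and Lemma 2.2. We also invert all small primes.

Fix a geometric point over any closed point of $\operatorname{Spec}R_0$, with field $k$ of large characteristic $p$. In Sections 3–5 the same letters denote the reductions, except where we return to $\mathbb C$.

Let $\mathrm{Fr}:C\to C^{(1)}$ be the relative Frobenius, and put $K_D=K_{C^{(1)}}(D)$. The characteristic polynomial of the $p$-curvature descends to $C^{(1)}$ (cf. [LP]):
$$P=T^r+a_1T^{r-1}+\dots+a_r,\qquad a_j\in H^0(K_D^j).$$
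The coefficient $a_1$ is fixed by $\nabla_\Lambda$. If $x$ is a coordinate at $t_i$ and $\theta=\nabla_{x\partial_x}$, the $p$-curvature is $\theta^p-\theta$. So the roots of $P$ at $t_i$ are the numbers $\nu_{i,j}^p-\nu_{i,j}$.

The polynomials with these constraints form an affine space $B$ under the $N$-dimensional vector space $V=\bigoplus_{j=2}^rH^0(K_D^j(-D))$. We obtain a morphism
$$h:M\to B .$$
Each $b\in B$ defines a connected spectral curve $\pi:\Sigma_b\to C^{(1)}$ in the total space of $K_D$.

We use the following facts from [BB, Gr]. Away from $D$, the crystalline differential operators form an Azumaya algebra $\mathcal D$ of rank $p^2$ on $T^*C^{(1)}$, with $T$ acting as the $p$-curvature. A *splitting module* on a spectral curve $\Sigma$ is a $\mathcal D$-module locally free of rank $p$ over $\mathcal O_\Sigma$. It is a rank $r$ connection with spectral curve $\Sigma$. Any two splitting modules differ by a line bundle on $\Sigma$. If $\Sigma$ is smooth, every connection with spectral curve $\Sigma$ is a splitting module away from $D$.

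**Proposition 3.1.** *Let $b$ be a geometric point of $B$ with $\Sigma_b$ integral.*

1. *The map $h$ is smooth at some point over $b$.*
2. *If $\Sigma_b$ is singular, there is a nonconstant morphism $\mathbb G_m\to h^{-1}(b)$.*
3. *If $\Sigma_b$ is smooth, $h^{-1}(b)$ is isomorphic to an abelian variety isogenous to the Prym variety of $\pi$.*

*Proof.* Extend $k$ so that $b\in B(k)$. A connection $E$ with spectral curve $\Sigma$ is an $\mathcal O_\Sigma$-module, so it can be twisted by $\mathcal L\in\operatorname{Pic}\Sigma$. This preserves the residue eigenvalues. It multiplies the determinant by $\mathrm{Fr}^*\mathrm{Nm}\,\mathcal L$, with its canonical connection.

*Local models.* Let $R=\mathcal O_{B,b}/\mathfrak m^2$, and let $\Sigma$ be the spectral curve over $R$. Put $u=x^p$. Let $\widehat{\mathcal O}$ be the completed local ring of $\Sigma$ at a point $(t_i,\mu)$. Write the roots of $\alpha^p-\alpha=\mu$ as $\alpha_1,\dots,\alpha_p$, with $\alpha_{l+1}=\alpha_l+1$. If $s$ of them are eigenvalues at $t_i$, then $\widehat{\mathcal O}/u=R[T]/(T-\mu)^s$.

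By Hensel's lemma, $\alpha_l$ lifts uniquely to $\theta_l\in\widehat{\mathcal O}$ with $\theta_l^p-\theta_l=T$. Let $s_l$ be the number of eigenvalues among $\alpha_{l+1},\dots,\alpha_p$. Consider the ideals $I_l=(u,(T-\mu)^{s_l})$, so that
$$(u)=I_0\subset I_1\subset\dots\subset I_p=\widehat{\mathcal O}.$$
On $\widehat E=\bigoplus_{l=1}^pI_l$, let $\theta$ act on $I_l$ by $\theta_l$. Let $x$ act by the inclusions $I_l\to I_{l+1}$ and by $u:I_p\to I_1$. Then $x^p=u$ and $[\theta,x]=x$.

The quotient $\widehat E/x\widehat E=\bigoplus I_l/I_{l-1}$ has one summand $R$ for each of the $s$ eigenvalues, and $\theta$ acts on that summand by that eigenvalue. So $\widehat E$ is a logarithmic connection, free over $R[[x]]$, with these eigenvalues. After inverting $u$ it is a splitting module.

*Proof of (1).* By Tsen's theorem and lifting of idempotents, $\mathcal D|_\Sigma$ splits over a dense open subset of $C^{(1)}\setminus D$. It also splits on the completions at the remaining points outside $D$. Over $D$ use the local models. On a punctured formal disc, any two splitting modules are isomorphic. So these pieces glue to a logarithmic connection over $R$, with spectral curve $\Sigma$ and the required eigenvalues.

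Its determinant differs from $\Lambda$ by a connection with no poles and zero $p$-curvature. By Cartier descent, this difference is $\mathrm{Fr}^*\xi$. Twist by a line bundle on $\Sigma$ to make $\deg\xi=0$, and then by the pull-back of an $r$-th root of $\xi^{-1}$. The determinant is now $(\Lambda,\nabla_\Lambda)$.

The closed fibre $E$ is irreducible, hence stable, because $\Sigma_b$ is integral. So $\operatorname{Spec}R\to B$ lifts to $M$, and $dh$ is surjective at $E$.

*Proof of (2).* The sheaf of horizontal endomorphisms of $E$ is $\mathcal O_{\Sigma_b}$. This holds for splitting modules. On a local model, an endomorphism preserves the summand $I_p=\widehat{\mathcal O}$ and is determined by its action there. Hence $\mathcal L\mapsto E\otimes\mathcal L$ maps $\ker\mathrm{Nm}$ injectively, on points, to $h^{-1}(b)$. If $\Sigma_b$ is singular, $\ker\mathrm{Nm}$ contains $\mathbb G_m$ or $\mathbb G_a$.

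*Proof of (3).* Take any connection in the fibre. Its completion at $(t_i,\mu)$ is the direct sum of the modules $\ker(\theta-\theta_l)$, which $x$ maps into each other cyclically and injectively. The total rank over the discrete valuation ring $\widehat{\mathcal O}$ is $p$, so each is free of rank one. The cokernel of $x$ in the $l$-th module has length $1$ if $\alpha_l$ is an eigenvalue, and length $0$ otherwise. Together with $x^p=u$, this determines the completion up to isomorphism.

So any two connections in the fibre are formally isomorphic everywhere. They therefore differ by the line bundle $\mathcal L$ of horizontal homomorphisms between them, and $\mathrm{Nm}\,\mathcal L$ is trivial by Cartier descent.

Since $\pi_*\mathcal O=\bigoplus_{j=0}^{r-1}K_D^{-j}$ and $p\nmid r$, the map $\pi^*$ embeds the Jacobian of $C^{(1)}$. Dually, $\ker\mathrm{Nm}$ is an abelian variety. It acts on the fibre, simply transitively on points. By (1) the fibre is smooth, so it is a quotient of $\ker\mathrm{Nm}$ by a finite group scheme. ∎

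We record a formula for $g=1$, $r=2$ and odd degree. After translating $T$, the spectral curves are $T^2=q$, with $q\in B=q_0+V$. The $p$-curvature of $\nabla^0+\varphi(A)$ is $\varphi(A)^p$ plus terms of lower degree in $A$. Hence
$$h|_U\ \text{ has degree }2p,\ \text{ with leading part }\ \mathrm{Frobenius}\circ\mathrm{Hit}:\mathcal N^n\to V.\tag{3}$$
When $(g,r,n)=(1,2,2)$, we assume from now on that $\deg\Lambda$ is odd.

**Corollary 3.2.** *The variety $M$ is irreducible and $\mathcal O(M)=\mathcal O(B)$. Unless $(g,r,n)=(1,2,2)$, the non-integral spectral curves have codimension at least two in $B$.*

*Proof.* Twists by $\operatorname{Pic}(C)[r]$ preserve $h$. So by Proposition 3.1 every component of $M$ dominates $B$. The general spectral curve is smooth (see Lemma 4.1, and the proof of Lemma 5.1 for $n=2$). So the generic fibre is proper and geometrically integral. Hence $M$ is irreducible and $\mathcal O(M)\subset k(B)$. It remains to see that the image of $h$ misses only a set of codimension at least two.

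In a factorisation $P=P_1P_2$ with degrees $r_1,r_2$, the restrictions of the factors to $D$ take finitely many values. So these products depend on at most $g+N(r_1)+N(r_2)$ parameters. Their codimension is at least $r_1r_2(2g-2+n)-1$, which is at least $2$ unless $(g,r,n)=(1,2,2)$. Proposition 3.1(1) then gives the claim.

In the remaining case, restrict $h$ to a plane $\{A_i^0+c_iN_i\}\subset U$, where $\ker N_i$ is an eigenline of $A_i^0$. By (3) and Lemma 2.2, the leading part of this restriction has no nontrivial zero. So the restriction is finite, hence surjective. ∎

Thus $\Phi$ induces an isomorphism $\beta:B\to B'$ with $h'\Phi=\beta h$. It preserves the set
$$B_{\rm rat}=\{b:\text{there is a nonconstant morphism }\mathbb G_m\to h^{-1}(b)\}.$$

## 4. The discriminant and Theorem C

In this section and in Lemma 5.1 we write $C$ for $C^{(1)}$, and we translate $T$ so that $a_1=0$. Let $\mathfrak D\subset B$ be the closed set of singular spectral curves.

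Assume $(g,r,n)\ne(1,2,2)$. The bundle $\mathcal A=K_D^r(-D)$ then has degree at least $2g+1$, so it is very ample. It separates the subscheme $3x$ for general $x\in C$. Under the hypotheses of Theorem C its degree is at least $2g+2$, so it separates every subscheme of length three.

The curve $\Sigma_b$ is singular at $(t_i,\mu)$ exactly when $\mu$ is a multiple root and $\partial_uP(t_i,\mu)=0$. Each multiple root thus gives an affine hyperplane in $\mathfrak D$. Call these the *special hyperplanes*. Let
$$I=\{(b,z):z\text{ is a singular point of }\Sigma_b\text{ over }C\setminus D\},$$
and let $\Delta\subset B$ be the closure of its image.

**Lemma 4.1.** *The variety $I$ is smooth and irreducible of dimension $N-1$. Its fibres over $C\setminus D$ are irreducible, and it is birational over $C$ to $C\times\mathbb P^{N-2}$. At a general point of $I$ the singularity is a node. At a node, $I\to B$ is an immersion with tangent image $\{\delta P\in V:\delta P(z)=0\}$. The map $I\to\Delta$ is birational.*

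*Proof.* The equations are $P=\partial_uP=\partial_TP=0$ at $z$. Varying $a_r$ controls the first two independently. If $r\ge3$, varying $a_{r-1}$ controls the third, because $\deg K_D^{r-1}(-D)\ge2g$. If $r=2$, the third says $T=0$. So $I$ is an affine bundle over the total space of $K_D|_{C\setminus D}$, or over $C\setminus D$ when $r=2$. This gives the first assertions.

Nodes occur over $x$ whenever $\mathcal A$ separates $3x$. Indeed, first choose $z$ and $a_2,\dots,a_{r-1}$ with $\partial_TP(z)=0\ne\partial_T^2P(z)$, and then choose the $2$-jet of $a_r$. At a node the Hessian is invertible, and differentiating the equations gives the statement on tangent spaces.

The tangent hyperplane determines $z$. Its $a_r$-component determines the point of $C$, and for $r\ge3$ its $a_{r-1}$-component then determines $T$. So $I\to\Delta$ is generically injective and generically unramified. ∎

Thus $\mathfrak D$ is the union of the hypersurface $\Delta$ and the special hyperplanes. By Proposition 3.1 and Corollary 3.2, it is the closure of $B_{\rm rat}$. Hence $\beta(\mathfrak D)=\mathfrak D'$.

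### Proof of Theorem C

Since $g\geq 1$, the only nonrational component of $\mathfrak D$ is $\Delta$. Remove the special hyperplanes from $\Delta$, and let $\Delta^\circ$ be the normalisation of what remains. Then $\beta$ induces $\Delta^\circ\simeq\Delta'^\circ$.

Lemma 4.1 gives a rational map $\rho:\Delta^\circ\dashrightarrow C$ with rational general fibres, and likewise $\rho'$. Both curves have positive genus. So there is an isomorphism $\sigma:C\to C'$ with $\rho'\beta=\sigma\rho$.

We claim that the values of $\rho$ on its domain of definition are exactly the points of $C\setminus D$. Let $I^\circ\subset I$ be the part lying outside the special hyperplanes. There no singular point lies over $D$, so $I^\circ\to\Delta^\circ$ is proper and surjective. Hence $\rho$ takes no value in $D$.

Conversely, let $x\notin D$. As $\mathcal A$ separates $3x$ and each $2x+t_i$, a general point of $I$ over $x$ is a node and lies in $I^\circ$. By Zariski's main theorem, $I^\circ\to\Delta^\circ$ is a local isomorphism there. So $\rho$ takes the value $x$.

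The claim gives $\sigma(D)=D'$. As $k$ is perfect, we may undo the Frobenius twist. So the finite type $R_0$-scheme of isomorphisms $(C,D)\to(C',D')$ has a point over every closed point. Its generic fibre is therefore nonempty, and $(C,D)\simeq(C',D')$ over $\mathbb C$. Comparing dimensions gives $r=r'$. ∎

## 5. Isomorphisms preserve the valuation at infinity

From now on we assume the hypotheses of Theorem B. Dimensions give $n=n'$. After elementary transformations, both determinants have odd degree.

**Lemma 5.1.** *The map $\beta$ is affine linear.*

*Proof.* View the elements of $B$ and $V$ as sections of $K_D^2$, which has degree $2n$.

*The case $n\ge3$.* Let $j$ be the number of poles at which all $q\in B$ vanish. Replacing $\beta$ by its inverse if necessary, assume $j\ge j'$.

Outside $\mathfrak D$, a section $q$ has $2n-j$ zeros in $C\setminus D$, all simple. At a general point of any component of $\mathfrak D$, it has exactly $2n-j-1$ distinct zeros there. For $\Delta$ this follows from Lemma 4.1. For the special hyperplanes it follows from the very ampleness of $\mathcal A$.

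Take a general line $q_s=q_0+sf$ in $B$, and let $e$ be the number of its points on $\mathfrak D$. Put $q'_s=\beta(q_s)$. This is a polynomial in $s$ of degree $d=\deg\beta$. Consider the curves
$$Y=\{q_s(x)=0\}\subset\mathbb A^1\times(C\setminus D),\qquad Y'=\{q'_s(x)=0\}\subset\mathbb A^1\times(C'\setminus D').$$
Their projections to $\mathbb A^1$ have degree less than $p$, so they are tame. Counting points in the fibres gives the Euler characteristics $\chi(Y)=2n-j-e$ and $\chi(Y')=2n-j'-e$. But $Y$ is isomorphic to $C$ minus the $2n$ zeros of $f$, so $\chi(Y)=-2n$. Hence
$$-\chi(Y')\le2n .$$

The curve $Y'$ is smooth. Indeed, at a double zero $x$, transversality to $\Delta'$ means $\partial_sq'_s(x)\ne0$. Every component of $Y'$ meets $s=0$. There $Y'\to C'$ is étale, because $f'=d\beta(f)$ is general in $V'$. So $Y'\to C'\setminus D'$ is dominant and separable on every component, of total degree $d$. The Riemann–Hurwitz formula gives $-\chi(Y')\ge dn$, with equality only if this map is finite étale. Thus $d\le2$.

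Suppose $d=2$, and write $q'_s=q'_0+sf'+s^2w$. Then $w$ and $f'^2-4q'_0w$ have no zeros outside $D'$. There are finitely many such sections up to scalars. Fix $q'_0$ and let $f'$ vary. We find that the squares of all elements of $V'$ lie in one two-dimensional space. This is impossible, since $f_1^2,f_1f_2,f_2^2$ are independent whenever $f_1,f_2$ are. So $d=1$.

*The case $n=2$.* Compactify $B$ to a projective plane, using the sections $f+sq_0$ with $f\in V$. The line at infinity is $s=0$. On it, $\operatorname{div}f=D+G$ with $G$ in the pencil $|D|$. There is a multiple zero only at the four points $G=2x$ and at the point $G=D$. Near each of these, $\mathfrak D$ is cut out by the discriminants of the quadratic Weierstrass polynomials at the double zeros.

At $G=2x$ there is one discriminant, and it has a simple zero on $s=0$. This gives one branch of $\mathfrak D$. Along it $q$ also has simple zeros, so the spectral curve is integral.

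At $G=D$ there are two polynomials $u^2+au+b$. In each, $a$ restricts to a coordinate on $s=0$, and $b$ is either zero or $s$ times a unit. So each discriminant gives one branch.

By Proposition 3.1, the one-dimensional part of $\overline{B_{\rm rat}}$ therefore has at least four points at infinity, with at most two branches at each. The same holds in $B'$.

Suppose $d=\deg\beta\ge2$. By the Jung–van der Kulk theorem [vdK], the degree $d$ part of $\beta$ is $l^dw$, for a linear form $l$ and a vector $w$. All branches at infinity not centred at $l=0$ are sent to the point $[w]$. The image curve then has at most three points at infinity, a contradiction. ∎

**Proposition 5.2.** *Over $\mathbb C$, we have $v(\Phi^*f)=v'(f)$ for every nonzero rational function $f$ on $M'$.*

*Proof.* For a given $f$, both integers are unchanged by reduction once $R_0$ is large enough. So we may work over $k$. The argument is of Matsusaka–Mumford type [MM].

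Consider $\mathcal U=\{(A,\lambda):\det A_i=-\lambda^2\nu_i^2/4\}$. Over $\lambda\ne0$ it is $U\times\mathbb G_m$, through $A\mapsto A/\lambda$. Its fibre at $\lambda=0$ is $\mathcal N^n$. The order along this fibre is a valuation $\tilde v$ of $k(M)(\lambda)$ which extends $v$ and has residue field $k(\mathcal N^n)$.

By (3), $b=\lambda^{2p}(q-q_0)$ is a morphism $\mathcal U\to V$. By Lemma 2.2 it is dominant on $\mathcal N^n$. So on $\mathcal K=k(B)(\lambda)$, the valuation $\tilde v$ restricts to the order $w$ along $\lambda=0$ in the space $V\times\mathbb A^1$ with coordinates $(b,\lambda)$. Since $\beta$ is affine, it identifies $w$ with $w'$.

Let $X$ be the generic fibre of $h$, over $\mathcal K$, and identify it with $X'$ by $\Phi$. The generic spectral curve is isomorphic to $T^2=b+\lambda^{2p}q_0$, which has smooth reduction at $w$. Good reduction passes to abelian subvarieties and to isogenous varieties. So by Proposition 3.1 there is a finite extension $(\mathcal K_1,w_1)$ over which $X$ extends to an abelian scheme $\mathcal X$.

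Extend $\tilde v$ to a valuation $v_1$ of $\mathcal K_1(X)$ inducing $w_1$. This is possible because $X$ is geometrically integral. We claim that $v_1$ is the valuation of the special fibre of $\mathcal X$. The same argument applies to $\tilde v'$, so the claim proves the proposition.

The residue field $\kappa(v_1)$ is finite over $k(\mathcal N^n)$, so it has transcendence degree $n=\dim X$ over $\kappa(w_1)$. If the claim fails, $v_1$ is a prime divisor centred in a regular local ring of $\mathcal X$ of dimension at least two. By Abhyankar's theorem [Ab, Proposition 3], its residue field is ruled: $\kappa(v_1)=\kappa_0(\tau)$, with $\kappa(w_1)\subset\kappa_0$ and $\tau$ transcendental.

Let $A$ be the generic point of $\mathcal N^n$. By (3), the coordinates of $\mathrm{Hit}(A)$ are algebraic over $\kappa(w)$, so they lie in $\kappa_0$. Thus the smooth spectral curve of the Higgs bundle $(F,\varphi(A))$ is defined over $\kappa_0$. By [BNR], this Higgs bundle corresponds to a $\kappa_0(\tau)$-point of the Picard scheme of that curve. Such a point is independent of $\tau$. Since $F$ is simple, $A$ is independent of $\tau$. So $k(\mathcal N^n)\subset\kappa_0$, which contradicts the finiteness of $\kappa(v_1)$ over $k(\mathcal N^n)$. ∎

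Applied to elementary transformations, the proposition shows that all the charts $U_m$ define the same valuation $v$.

## 6. Isomorphisms preserve the charts

We return to $\mathbb C$. Since $\nu_i\notin\mathbb Z$, the bundle $E_m$ is defined for all $m\in\mathbb Z^n$.

**Proposition 6.1.** *We have $\Phi^{-1}(U')=U_m$ for some odd $m$.*

*Proof.* The projective closure of (2) has boundary $\mathbb P(\mathcal N^n)$. Let $\partial$ be the open part of this boundary on which $\mathrm{Hit}(A)$ has a pole at every $t_i$. It is dense, by Lemma 2.2. Glue $U\cup\partial$ to $M$ along $U$. We obtain a smooth integral scheme $\overline M=M\cup\partial$, with $\operatorname{ord}_\partial=v$.

*Step 1: the bundles $E_m$ extend.* Let $\lambda$ be a local equation of $\partial$. Near $\partial$, the operator $\lambda\nabla$ is a $\lambda$-connection on the constant bundle $F$. On $\partial$ it is a Higgs field whose determinant has a simple pole at each $t_i$, so its residues are nonzero nilpotents.

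Therefore the two eigenlines at $t_i$ extend across $\partial$. They coincide along $\partial$ to order exactly one, since the eigenvalues differ by $\lambda\nu_i$. Elementary transformations preserve the determinant of the Higgs field, so we can iterate. We obtain families $\mathcal E_m$ on $C\times\overline M$ with the same properties. Only their projectivisations will matter.

*Step 2: divisor classes.* Let $\mathrm{pr}:C\times\overline M\to\overline M$ be the projection, and put
$$\vartheta_m=-c_1(R\,\mathrm{pr}_*\operatorname{ad}\mathcal E_m)\in\operatorname{Pic}(\overline M)_{\mathbb Q}.$$
This class is unchanged if $\operatorname{ad}\mathcal E_m$ is tensored with $\xi\in\operatorname{Pic}^0(C)$. By Lemma 2.1, $E_m$ is generically semistable. So for general $\xi$, the determinantal section represents $\vartheta_m$ by an effective divisor $\Theta_{m,\xi}$ with support $\{H^0(\operatorname{ad}E_m\otimes\xi)\ne0\}$.

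Let $y^\pm_{m,i}$ be the class of $\operatorname{Hom}(\ell_i^\pm,\mathcal E_{m,t_i}/\ell_i^\pm)$. The traceless endomorphisms preserving an eigenline form a common subsheaf of the adjoint bundles before and after the transformation along it. The two quotients are dual line bundles on $\{t_i\}\times\overline M$. Hence, with $e_i$ the standard basis of $\mathbb Z^n$,
$$\vartheta_{m\pm e_i}-\vartheta_m=2y_{m,i}^\mp .$$
By Step 1, $y^+_{m,i}+y^-_{m,i}=2\partial$. Also, $y^\pm_{m,i}$ depends only on $m_i$. It follows that, for some classes $x_i$,
$$\vartheta_m=\vartheta_0+\sum_im_ix_i+2\sum_im_i^2\,\partial .\tag{4}$$

The classes $\partial,\vartheta_0,x_1,\dots,x_n$ span $\operatorname{Pic}(\overline M)_{\mathbb Q}$. Indeed, $U$ is an affine bundle over $(\mathbb P^1)^n$, so the $y^-_{0,i}$ span $\operatorname{Pic}(U)_{\mathbb Q}$. The complement of $U$ consists of $\partial$ and the irreducible divisor $\Theta$. Taking $\xi$ trivial shows that $\vartheta_0$ is a positive multiple of $\Theta$.

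*Step 3: test curves.* For $a\in\mathbb Z^n$, let $Q_a=a+\{0,1\}^n$. We construct complete curves $R_a$ through general points of $\overline M$ such that
$$\partial\cdot R_a=1,\qquad\vartheta_m\cdot R_a=0\quad\text{for all }m\in Q_a.\tag{5}$$

Choose an odd $m\in Q_a$. At each pole choose the eigenline of $E_m$ whose transformation stays in $Q_a$. Fixing these eigenlines in general position defines an affine space in $U_m$. Take a general line in it. The closure of this line meets the boundary of $U_m$ transversally at a general point. Since $U_m$ defines the valuation $v$, the line closes up to a curve $R_a\subset\overline M$ with $\partial\cdot R_a=1$.

At the generic point of $\partial$, the family $\mathcal E_m$ agrees up to scaling with the constant bundle of the chart $U_m$. To see this, scale the generic identification so that it is regular and nonzero on $\partial$. Its restriction is a nonzero map between Higgs bundles of equal degree. They are irreducible, because their determinants have simple poles. So the restriction is an isomorphism.

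Thus $\mathbb P(\mathcal E_m)$ and the chosen eigenlines are constant along $R_a$. So are all the projective bundles indexed by $Q_a$. This proves (5).

*Step 4: conclusion.* Let $Z$ be the closure of the prime divisor $\Phi^{-1}(\Theta')$. A regular function on $U'$ with $v'\ge0$ is constant. So Proposition 5.2 gives:

> (∗) The only effective $\mathbb Q$-divisor on $\overline M$ that is $\mathbb Q$-linearly equivalent to $Z$ is $Z$ itself.

Write $Z\sim c\,\vartheta_0+\sum z_ix_i+b\,\partial$. By (4) and (5),
$$0\le Z\cdot R_a=b+2\sum_i\big(c\,a_i(a_i+1)-z_i(2a_i+1)\big)\qquad\text{for all }a\in\mathbb Z^n.$$
Hence $c\ge0$. If $c=0$, then $z=0$ and $b\ge0$, contradicting (∗). So $c>0$.

Choose $a$ such that $z/c$ is a convex combination $\sum_{m\in Q_a}c_mm$. By (4), the class $Z-c\sum c_m\vartheta_m$ is a multiple of $\partial$. By (5), the coefficient is $Z\cdot R_a\ge0$. So (∗) gives an equality of divisors
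$$Z=c\sum_{m\in Q_a}c_m\Theta_{m,\xi}+(Z\cdot R_a)\,\partial$$
for every general $\xi$.

Therefore there is an $m$ with $Z\subset\Theta_{m,\xi}$ for infinitely many $\xi$. If $E_m$ is semistable, $H^0(\operatorname{ad}E_m\otimes\xi)$ is nonzero for only finitely many $\xi$. So $E_m$ is unstable along $Z$. By Lemma 2.1, $m$ is odd and $Z\cap M=M\setminus U_m$. ∎

## 7. Proof of Theorem B

By Proposition 6.1, after elementary transformations we may assume $\Phi(U)=U'$ and $\Phi(\Theta)=\Theta'$.

**Step 1: $\Phi$ is linear on residues.** By Proposition 5.2, $\Phi$ preserves the functions of degree at most one. So it extends to an affine isomorphism of the ambient spaces in (2).

The polynomials of degree at most two vanishing on $U$ are the linear combinations of the $\det A_i+\nu_i^2/4$. Those whose quadratic part has rank three are the multiples of a single one of these polynomials. So $\Phi$ permutes them up to scalars. Comparing their radicals and linear terms shows that $\Phi$ is linear and permutes the summands $\mathfrak{sl}_2$ by similitudes. After renumbering the poles of $C'$,
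$$\Phi(A)_i=\kappa_i\,g_iA_ig_i^{-1},\qquad\kappa_i\in\mathbb C^*,\quad g_i:\mathbb P(F_{t_i})\xrightarrow{\sim}\mathbb P(F'_{t'_i}).$$

**Step 2: the $g_i$ are modular.** Let $J=\operatorname{Pic}^{(\deg\Lambda-1)/2}(C)$. Each $L\in J$ embeds in $F$ as a subbundle, uniquely up to a scalar. Two distinct such subbundles $L,\tilde L$ meet exactly over the point $x$ with $L\otimes\tilde L\simeq\Lambda(-x)$. Sending $\{L,\tilde L\}$ to the meeting point gives the classical isomorphism $\operatorname{Sym}^2J\simeq\mathbb P(F)$ [At].

Let $\gamma:J\to\prod\mathbb P(F_{t_i})$ send $L$ to $(L_{t_i})_i$; compare [FV, FJ]. Its component $\gamma_i$ is the quotient by the involution $L\mapsto\Lambda(-t_i)\otimes L^{-1}$. Since $n\ge2$, the map $\gamma$ is injective.

Take a formal arc in $M$ whose generic point is in $U$ and whose closed point is general in $\Theta$. Its family of bundles $\mathcal E$ has generic fibre $F$ and closed fibre $L_1\oplus L_2$ as in Lemma 2.1. Scale the generic identification to a map $\mathcal E\to F$ which is nonzero on the closed fibre. By stability, it kills $L_1$ and embeds $L_2$. Since $L_1$ is not an eigenline, both eigenlines at $t_i$ tend to $\gamma_i(L_2)$ in $\mathbb P(F_{t_i})$.

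The same holds for the image arc in $M'$. As $L_2$ is general, $(g_i)$ maps $\gamma(J)$ onto $\gamma'(J')$. So there is an isomorphism $\tau:J\to J'$ with $\gamma'_i\tau=g_i\gamma_i$. Then $\operatorname{Sym}^2\tau:\mathbb P(F)\to\mathbb P(F')$ covers an isomorphism $C\to C'$ taking $t_i$ to $t_i'$, and it induces $g_i$ on the fibre over $t_i$.

After a pull-back and a twist, we may therefore assume that both sides have the same $(C,D,\Lambda,\nabla_\Lambda)$, and that $\Phi(A)_i=\kappa_iA_i$.

**Step 3: all $\kappa_i$ equal $1$.** Let $\mathcal E$ and $\mathcal E'$ be the families along the arc and its image. Scale the identity of $F$ to a map $\mathcal E\to\mathcal E'$ with nonzero restriction
$$f:L_1\oplus L_2\to L'_1\oplus L'_2$$
to the closed fibres. The traceless residues satisfy $A'_if(t_i)=\kappa_if(t_i)A_i$. So the kernel and image of $f(t_i)$ are invariant under the residues.

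For degree reasons, $f$ is triangular, and each diagonal entry is zero or an isomorphism. Suppose one of them is zero. If $f(t_i)\ne0$, then its kernel is $L_1$ or its image is $L'_1$. Neither is an eigenline, so $f$ vanishes on $D$. But the entries of $f$ are sections of line bundles of degree at most $1<n$. So $f=0$, a contradiction.

Thus $f$ is an isomorphism, and $L_1\oplus L_2$ carries a connection with traceless residues $\kappa_iA_i$. The residue theorem on $L_1$ gives $\sum\kappa_ia_i=-1/2$. By Lemma 2.1, this holds at a general point of the hyperplane $\sum a_i=-1/2$. Hence every $\kappa_i$ is $1$, and $\Phi$ is the identity. So the original isomorphism is modular.

**The remaining assertions.** An elementary transformation changes one exponent by $\pm1$ and changes the parity of the degree. A twist changes neither. So the criterion in Theorem B is necessary. Conversely, if it holds, a pull-back and elementary transformations match the curves, the exponents and the parity of the degree. A twist by a square root then matches the determinants.

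For an automorphism there are finitely many choices of $\sigma$ and of the signs. These determine $m$, and they determine the twist up to $2$-torsion. So $\operatorname{Aut}(M)$ is finite. ∎
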